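\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\Db{\mathrm D^b}\def\Dfd{\mathrm D_{\mathrm{fd}}}\def\Dsg{\mathrm D_{\mathrm{sg}}}
\def\cT{\mathcal T}\def\cO{\mathcal O}\def\sH{\mathsf H}\def\sS{\mathsf S}
\def\sN{\mathsf N}\def\sR{\mathsf R}\def\sd{\mathsf d}
\def\be{\mathbf e}\def\bff{\mathbf f}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\per}{per}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
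\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{On orthogonal components and the number of spherical bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Liu proved that a spherical object $E$ on a smooth proper variety has a non-zero orthogonal. In dimension at least two, we compute the quotient of the derived category by $E^\perp$ and show that $E^\perp$ determines the thick subcategory generated by $E$. The method also applies to $\P$-objects. It settles their question on nodal singularity categories, which has a positive answer exactly when a parity condition holds. We then settle their question on counting stable spherical bundles on a generic elliptic K3 surface. For a Mukai vector of rank $m$, the count is always $\gg(\ln m)^2$, is typically $\sim\frac6{\pi^2}(\ln m)^2$, and is on average $\sim\frac{12}{\pi^2}(\ln m)^2$.
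\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Two questions on a spherical object $E$ on a K3 surface are raised in \cite[Chapter 16]{HuK3}. The first is whether the category $E^\perp=\{M\mid\RHom(E,M)=0\}$ is non-zero. Bayer proved this in Picard number one \cite[Appendix A]{Ou}. Li and Liu proved it for every $n$-spherical object on a smooth proper $n$-fold \cite[Proposition 1.1]{LL}, by constructing an orthogonal object from two skyscraper sheaves. They went on to ask whether, on a surface $S$, one always has
\begin{equation}\label{eq:node}
\Db(S)/\langle E^\perp,E\rangle\cong\mathrm D_{\mathrm{sing}}(\operatorname{Spec}\C[x]/(x^2)),
\end{equation}
see \cite[Question 1.2]{LL}. Our first result says that $E^\perp$ is as large as it can be.

For a dg algebra $A$, let $\Dfd(A)$ be the derived category of dg modules with finite-dimensional total cohomology. When $A\in\Dfd(A)$, put $\Dsg(A)=\Dfd(A)/\per A$.

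\begin{Thm}\label{thm:perp}
Let $X$ be a smooth proper variety of dimension $n\geq2$. Let $E\in\Db(X)$ be an $n$-spherical object, or a $\P^{n/2}$-object in the sense of \cite{HT}, and put $A=\RHom(E,E)$.
\begin{enumerate}[(a)]
\item The functor $\RHom(E,-)$ induces fully faithful functors
\[\Db(X)/E^\perp\to\Dfd(A),\qquad\Db(X)/\langle E^\perp,E\rangle\to\Dsg(A).\]
\item We have $E^\perp\neq0$ and ${}^\perp(E^\perp)=\langle E\rangle$.
\item Suppose that $E$ is spherical, and write $\chi(E,\Db(X))=\delta\Z$. Then
\[\Dfd(A)\cong\per\C[t],\qquad\Dsg(A)\cong\per\C[t^{\pm1}],\qquad\deg t=1-n.\]
The image of each functor in (a) consists of the $A$-modules whose Euler characteristic lies in $\delta\Z$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor:node}
For a $2$-spherical object $E$ on a smooth projective surface $S$, the equivalence \eqref{eq:node} always holds after idempotent completion. It holds as stated if and only if $\chi(E,M)$ is odd for some $M\in\Db(S)$. This condition fails for a spherical bundle on a general K3 surface of degree six.
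\end{Cor}

For objects supported on the exceptional locus of a contraction, such quotients are studied as relative singularity categories, see \cite{KY,Bo}. We do not need a contraction. The proof works in any proper dg category (Proposition \ref{prop:periodic}).

The second question in \cite{HuK3} concerns counting spherical bundles. Let $S$ be an elliptic K3 surface with $\mathrm{NS}(S)=\Z\be\oplus\Z\sigma$, where $\be$ is the fibre class and $\sigma$ is a section. For a spherical Mukai vector $v=(m,n\sigma+*\be,*)$ with $m>0$, Li and Liu consider the number of bundles with vector $v$ that are slope stable for some polarization. It is finite, and it depends only on the reduced fraction $\frac nm$ modulo $\Z$. We denote it by $\sH(\frac nm)$, and we write $\E$ for the average over $n\in(\Z/m)^\times$. They proved that
\[\tfrac{\varphi(m)}m(\ln m)^2\ll\E\,\sH(\tfrac nm)\ll_\epsilon m^\epsilon\]
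\cite[Proposition 1.7]{LL}, and asked whether the minimum and the average are both of order $(\ln m)^2$ \cite[Question 1.6]{LL}. Both are, and the average has an asymptotic formula.

\begin{Thm}\label{thm:count}
Let $m$ tend to infinity through all integers.
\begin{enumerate}[(a)]
\item We have $\E\,\sH(\frac nm)\sim\frac{12}{\pi^2}(\ln m)^2$.
\item For all but $o(\varphi(m))$ values of $n$, we have $\sH(\frac nm)=(\frac6{\pi^2}+o(1))(\ln m)^2$.
\item There is an absolute constant $c>0$ such that $\sH(\frac nm)\geq c(\ln m)^2$ for every $n$.
\end{enumerate}
In particular, $\min_n\sH(\frac nm)=\Theta((\ln m)^2)$.
\end{Thm}

The factor two between (a) and (b) comes from rare large partial quotients. Write $\frac nm=[0;a_1,\dots,a_\ell]$ with $a_\ell\geq2$, and put $\sS(\frac nm)=a_1+\dots+a_\ell$.

\begin{Thm}\label{thm:mean}
As $m\to\infty$, we have $\E\,\bigl|\sH(\frac nm)-\sS(\frac nm)-\frac6{\pi^2}(\ln m)^2\bigr|=o((\ln m)^2)$.
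\end{Thm}

The starting point is that the walls of $v$ are the midpoints of the loops in one geodesic on the modular surface. We count the loops with Lalley's method of intersection kernels \cite{La} and the equidistribution theorem of David and Shapira \cite{DS}. Loops in the cusp are sorted by excursions, as in \cite{To}, and are controlled with the help of \cite{ABH}. It then remains to show that different loops rarely have the same midpoint, which is an arithmetic problem.

\medskip\noindent\textbf{Notations:} We work over $\C$. The thick subcategory generated by $E$ is $\langle E\rangle$. From Section \ref{sec:walls} on, $m\geq3$, $0<n<m$, $\gcd(n,m)=1$ and $L=\ln m$, and we often omit the argument $\frac nm$. The divisor function is $\sd(\cdot)$.

\section{The quotient by an orthogonal component}
Let $\cT$ be an idempotent complete triangulated category with a dg enhancement, in which all spaces $\bigoplus_i\Hom(M,N[i])$ are finite-dimensional. For $E\in\cT$, put $A=\RHom(E,E)$ and
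\[F=\RHom(E,-):\cT\to\Dfd(A).\]
The kernel of $F$ is $E^\perp$. By d\'evissage, $F$ is bijective on $\Hom(C,M)$ for $C\in\langle E\rangle$, and it identifies $\langle E\rangle$ with $\per A$.

\begin{Def}
We call $E$ \emph{periodic} if the following hold.
\begin{enumerate}[(P1)]
\item $H^i(A)=0$ for $i<0$, and $H^0(A)$ is semisimple.
\item The functor $\Hom(E,-)^*$ is represented by an object $E'$ with $\langle E'\rangle=\langle E\rangle$.
\item Every $P\in\Dfd(A)$ admits a morphism $P\to P[-d]$, for some $d>0$, whose cone is perfect.
\end{enumerate}
\end{Def}

\begin{Ex}\label{eg:periodic}
The objects in Theorem \ref{thm:perp} are periodic. Indeed, (P1) is clear and (P2) is Serre duality. By \cite[Theorem A]{HK}, the algebra $A$ is formal. So we may take $A=\C[h]/(h^{N+1})$, where $k=\deg h\geq2$, and either $k$ is even or $N=1$.

For even $k$, the periodic bimodule resolution of $A$ gives an exact sequence
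\[0\to P[-(N+1)k]\to P\otimes_\C A[-k]\to P\otimes_\C A\to P\to0.\]
The middle terms are perfect, so (P3) holds with $d=(N+1)k-2$. For $N=1$, there is an exact sequence $0\to P'[-k]\to P\otimes_\C A\to P\to0$, where $P'$ is the twist of $P$ by $h\mapsto\pm h$. Using it twice gives (P3) with $d=2k-2$.
\end{Ex}

\begin{Prop}\label{prop:periodic}
If $E$ is periodic, then the induced functors $\cT/E^\perp\to\Dfd(A)$ and $\cT/\langle E^\perp,E\rangle\to\Dsg(A)$ are fully faithful, and ${}^\perp(E^\perp)=\langle E\rangle$.
\end{Prop}

\begin{Lem}\label{lem:two}
Let $E$ be periodic.
\begin{enumerate}[(1)]
\item The functor $F$ is bijective on $\Hom(N,C)$ for all $N\in\cT$ and $C\in\langle E\rangle$.
\item For $P,P'\in\Dfd(A)$, we have $\Hom_A(P,P'[i])=0$ when $i\gg0$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The duality in (P2) is given by composition followed by a linear form on $\Hom(E,E')=H^0(FE')$. Lift this form to a chain map $FE'\to\C$. The adjoint $A$-linear map $FE'\to A^*$ is a quasi-isomorphism, by duality for the shifts of $E$. The composite
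\[\Hom(N,E')\to\Hom_A(FN,FE')\cong\Hom_A(FN,A^*)=\Hom(E,N)^*\]
is the duality isomorphism. This proves the claim for $C=E'$ and all $N$, and hence for all $C\in\langle E'\rangle$.

(2) Under (P1), there is no non-zero morphism from a module with cohomology in positive degrees to one with cohomology in non-positive degrees \cite[Corollary 4.1]{KN}. Apply this to suitable shifts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:periodic}]
Fix $M,N\in\cT$. Iterating (P3) gives morphisms $\psi_j:FM\to FM[-jd]$ with perfect cones. So there are triangles
\[FC_j\to FM\xrightarrow{\psi_j}FM[-jd]\xrightarrow{+},\qquad C_j\in\langle E\rangle.\]
Lift the first arrow to $C_j\to M$, and put $M_j=\mathrm{Cone}(C_j\to M)[jd]$. Then $FM_j\cong FM$, and we have a triangle
\[M[jd]\to M_j\to C_j[jd+1]\to M[jd+1].\]
Let $B$ be $M$ or $N$. For $j\gg0$ and $i=0,1$, both $\Hom(B,M[jd+i])$ and $\Hom_A(FB,FM[jd+i])$ vanish, by properness and Lemma \ref{lem:two}(2). By Lemma \ref{lem:two}(1), the map
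\[F:\Hom(B,M_j)\to\Hom_A(FB,FM_j)\]
is therefore bijective.

Taking $B=M$, we get $u:M\to M_j$ such that $Fu$ is an isomorphism. Its cone lies in $E^\perp$, so $u$ is invertible in $\cT/E^\perp$. Given $\phi:FN\to FM$, take $B=N$ and write $Fu\circ\phi=Ff$. Then $\phi$ is the image of $u^{-1}f$. Hence $\bar F:\cT/E^\perp\to\Dfd(A)$ is full.

It is also faithful. Suppose that $\bar Ff=0$, and let $g$ be the map from the target of $f$ to its cone. Then $\bar Fg$ has a left inverse, which has the form $\bar Fg'$. As $\bar F$ kills no non-zero object, $g'g$ is an isomorphism. Since $gf=0$, we get $f=0$.

The image $\cT'$ of $\bar F$ is thus a full triangulated subcategory containing $\per A$. It follows that $\cT/\langle E^\perp,E\rangle\cong\cT'/\per A$ embeds fully faithfully in $\Dsg(A)$.

Finally, let $M\in{}^\perp(E^\perp)$. Morphisms out of $M$ are the same in $\cT$ and in $\cT/E^\perp$. So $\Hom_A(FM,FM[-jd])=\Hom(M,M[-jd])=0$ for $j\gg0$. Then $\psi_j=0$, and $FM$ is a summand of $FC_j$, hence perfect. Lifting an isomorphism $FC\cong FM$ gives a triangle
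\begin{equation}\label{eq:CMZ}
C\to M\to Z\xrightarrow{+},\qquad C\in\langle E\rangle,\quad Z\in E^\perp.
\end{equation}
The map $M\to Z$ vanishes, so $M$ is a summand of $C$. The inclusion $\langle E\rangle\subset{}^\perp(E^\perp)$ is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perp}]
Part (a) and the equality in (b) follow from Example \ref{eg:periodic} and Proposition \ref{prop:periodic}.

Every object of $\Dfd(A)$ is a finite extension of shifts of the simple module $\C$. Hence the Euler form on $\langle E\rangle$ factors as $\chi(M,N)=\chi_A(FM,\C)\,\chi(FN)$, and has rank at most one. On $\Db(X)$, it has rank two already on the span of $\cO_X$ and a skyscraper sheaf. So $\langle E\rangle\neq\Db(X)$, which forces $E^\perp\neq0$.

Now let $E$ be spherical. The derived endomorphism algebra of the simple module is $\C[t]$ with $\deg t=1-n$, compare \cite[Section 2]{KYZ}. Thus $\Dfd(A)\cong\per\C[t]$. Its objects are sums of shifts of $\C[t]$ and $\C[t]/(t^j)$, and $\per A$ corresponds to the torsion objects. Consequently $\Dsg(A)\cong\per\C[t^{\pm1}]$, and the Euler characteristic of $A$-modules identifies $K_0(\Dfd(A))$ with $\Z$.

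Suppose that every $FM$ is perfect. Then every $M$ fits in a triangle \eqref{eq:CMZ}, which splits by Lemma \ref{lem:two}(1). This gives an orthogonal decomposition $\Db(X)=\langle E\rangle\oplus E^\perp$, whereas $\Db(X)$ is indecomposable \cite[Proposition 3.10]{HuFM}. So some $FM$ has a shift of $\C[t]$ as a summand, and the image of $F$ is dense.

A dense triangulated subcategory consists of all objects whose class lies in its image in $K_0$ \cite[Theorem 2.1]{Th}. Here that image is $\delta\Z$. This proves (c) for the first functor. The second case follows, since $\chi(A)\in\delta\Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:node}]
For $n=2$, both $\per\C[t^{\pm1}]$ and the right side of \eqref{eq:node} are the category of finite-dimensional vector spaces with the identity as shift. As $\chi(E,E)=2$, we have $\delta\in\{1,2\}$. For $\delta=1$, the quotient is the whole category. For $\delta=2$, it consists of the spaces of even dimension, and is not idempotent complete.

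Let $S$ be a K3 surface with $\mathrm{Pic}(S)=\Z H$ and $H^2=6$. The vector $v=(2,H,2)$ has square $-2$, so it is the Mukai vector of a spherical bundle \cite[Theorem 10.2.7]{HuK3}. All pairings $\langle v,(r,aH,s)\rangle=6a-2r-2s$ are even, so $\delta=2$.
\end{proof}

\begin{Rem}
\begin{enumerate}[(a)]
\item The condition $n\geq2$, and with it (P3), cannot be dropped. For a skyscraper sheaf $E$ on a curve $X$, the quotient $\Db(X)/\langle E^\perp,E\rangle$ is the derived category of the function field $\C(X)$. This depends on $X$, although $\langle E\rangle$ does not. So the extension to arbitrary Serre invariant subcategories proposed in \cite[Remark 2.6(c)]{LL} fails.
\item By Theorem \ref{thm:perp}(b), a non-zero orthogonal object, as used in Fan's computation of the entropy of $\P$-twists \cite{Fan}, always exists.
\end{enumerate}
\end{Rem}

\section{Walls and self-intersections}\label{sec:walls}
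\subsection{Recap: walls of a spherical Mukai vector}
Put $\bff=\sigma+\be$, so that $\be^2=\bff^2=0$ and $\be\cdot\bff=1$. The ample rays are spanned by the classes $\bff+\lambda\be$ with $\lambda>1$. A vector $w=(r,s\bff+b'\be,c')$ has square $-2$ exactly when $\gamma_w=\mat{r&b'\\s&c'}$ lies in $\SL_2(\Z)$. Fix such a vector $v=(m,n\bff+b\be,c)$.

We need one fact about bundles \cite[Proposition and Definition 4.8, Corollary 4.11, Lemma 5.3]{LL}. \emph{The number $\sH-1$ counts the ample rays orthogonal to $r\,c_1(v)-m\,c_1(w)$ for some $w$ with $w^2=-2$, $0<r<m$ and $\langle v,w\rangle<0$.} These rays are the walls of $v$.

Consider the lattice of covolume one
\[\Lambda=m^{-1/2}\{(r,ms-nr)\mid r,s\in\Z\}=\sqrt m\,P^{-1}\Z^2,\qquad P=\mat{m&0\\n&1}.\]
As $w$ runs over the vectors of square $-2$, the matrix $\gamma=\gamma_w\gamma_v^{-1}$ runs over $\SL_2(\Z)$, and $g=P^{-1}\gamma P$ runs over $\SL(\Lambda)$. Multiplying out, we find
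\begin{equation}\label{eq:g}
g=\frac1m\begin{pmatrix}r&y\\-x&r^*\end{pmatrix},\qquad x=rn-ms,\quad y=mb'-rb,\quad r^*=tm-r,
\end{equation}
where $t=\tr g=-\langle v,w\rangle$. In particular,
\begin{equation}\label{eq:cong}
rr^*+xy=m^2,\qquad x\equiv rn\pmod m,\qquad r\equiv yn\pmod m.
\end{equation}

\begin{Def}
A \emph{crossing} is an element $g\in\SL(\Lambda)$ with $0<r\leq r^*$ and $xy>0$. We put $\lambda(g)=y/x$.
\end{Def}

If $rr^*>0$ and $xy>0$, then one of $\pm g^{\pm1}$ is a crossing, and all four have the same ratio $y/x$.

\begin{Lem}\label{lem:walls}
The number $\sH-1$ equals the number of distinct values $\lambda(g)>1$ taken by crossings.
\end{Lem}
\begin{proof}
The class $r\,c_1(v)-m\,c_1(w)=x\bff-y\be$ is orthogonal to $\bff+\lambda\be$ exactly when $y=\lambda x$. A crossing has $0<r<m$ and $t>0$. Conversely, if $0<r<m$, $t>0$ and $y/x>1$, then $r^*>0$, so $g$ or $g^{-1}$ is a crossing.
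\end{proof}

Put $D_\tau=\diag(e^{-\tau/2},e^{\tau/2})$, $\Lambda_\tau=D_\tau\Lambda$ and $\rho_\theta=\mat{\cos\theta&\sin\theta\\-\sin\theta&\cos\theta}$. A crossing can be written uniquely as $g=D_{\tau_1}^{-1}\rho_\theta D_{\tau_2}$, with $\tau_1\leq\tau_2$ and $0<|\theta|<\frac\pi2$. We then have
\begin{equation}\label{eq:polar}
\lambda=e^{\tau_1+\tau_2},\quad r=me^{(\tau_1-\tau_2)/2}\cos\theta,\quad xy=m^2\sin^2\theta,\quad t=2\cos\theta\cosh\tfrac{\tau_2-\tau_1}2.
\end{equation}
So crossings correspond to the triples $(\tau_1,\tau_2,\theta)$ in this range with $\rho_\theta\Lambda_{\tau_2}=\Lambda_{\tau_1}$. These are the self-intersections of the geodesic $\tau\mapsto\Lambda_\tau$ on the modular surface. The wall records the midpoint $\frac12(\tau_1+\tau_2)$ of the loop.

The next lemma will be used to compare crossings on the same wall.

\begin{Lem}\label{lem:alg}
\begin{enumerate}[(1)]
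\item If $\diag(\alpha,\beta)$ maps $\Lambda$ into itself, then $\alpha,\beta\in\Z$ and $m\mid\alpha-\beta$.
\item Pairwise commuting crossings with $t\geq3$ are, up to sign, powers of one hyperbolic element $h\in\SL(\Lambda)$. For any two of them, the values of $|\sin\theta|$ differ by a factor of at least $|\tr h|-1\geq2$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (1), apply the matrix to $(1,-n)/\sqrt m$ and $(0,\sqrt m)$.

For (2), the centralizer of a hyperbolic element has the form $\{\pm h^k\}$. A crossing with $t\geq3$ has $r<r^*$, so different crossings have different $|k|$. The off-diagonal entries of $h^{\pm k}$ are $\pm U_k$ times those of $h$, where $U_0=0$, $U_1=1$ and $U_{k+1}=(\tr h)U_k-U_{k-1}$. Now use $|U_{k+1}|\geq(|\tr h|-1)|U_k|$ and \eqref{eq:polar}.
\end{proof}

\subsection{Excursions into the cusp}\label{sec:exc}
Let $p_i/q_i$, for $-1\leq i\leq\ell$, be the convergents of $\frac nm$, and put
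\[u_i=(\xi_i,\zeta_i)=m^{-1/2}(q_i,mp_i-nq_i),\qquad W_i=|\xi_i\zeta_i|^{-1}.\]
Thus $u_{-1}=(0,\sqrt m)$, $u_\ell=(\sqrt m,0)$ and $W_{-1}=W_\ell=\infty$. We recall some classical facts on continued fractions.
\begin{itemize}
\item We have $\ell\ll L$, and $a_{i+1}\leq q_{i+1}/q_i\leq W_i\leq a_{i+1}+2$ for $0\leq i<\ell$.
\item Of two consecutive $W_i$, one is at least $2$ (Vahlen).
\item Every primitive $(\xi,\zeta)\in\Lambda$ with $|\xi\zeta|<\frac12$ is some $\pm u_i$ (Legendre).
\end{itemize}

Complete $u_i$ to a positive basis $(u_i,u_i')$, and identify $\R^2$ with $\C$. The curve $\tau\mapsto D_\tau u_i'/D_\tau u_i$ is a geodesic $C_i$ in the upper half plane, and its imaginary part is $|D_\tau u_i|^{-2}$. It is a semicircle of diameter $W_i$, or a vertical line if $W_i=\infty$.

The elements $g\in\SL(\Lambda)$ with $gu_j=u_i$ are given by $gu_j'=u_i'+ku_i$, for $k\in\Z$. The map $D_{\tau_1}gD_{\tau_2}^{-1}$ is a rotation exactly when $C_i+k$ at time $\tau_1$ meets $C_j$ at time $\tau_2$. Hence one of $\pm g^{\pm1}$ is a crossing if and only if $C_i+k$ and $C_j$ meet transversally. In that case the angle between them is $2|\theta|$ or $\pi-2|\theta|$, and they meet at height $|D_{\tau_1}u_i|^{-2}=|D_{\tau_2}u_j|^{-2}$.

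For an integer $K\geq2$, call a crossing \emph{$K$-thick} if $\Lambda_{\tau_1}$ has no non-zero vector of squared length less than $1/K$. Let $\sN_K$ be the number of $K$-thick crossings with $\lambda>1$, and put
\[\sR_K=\sum_{i<j,\ a_i,a_j>K}\min(a_i,a_j).\]

\begin{Prop}\label{prop:bounds}
We have $\max_ia_i-1\leq\sH\leq\sN_K+\sS+4\sR_K+O(L)$.
\end{Prop}
\begin{proof}
The lower bound is obtained as in \cite[Lemma 5.8]{LL}. Take $(r,s)=(q_i,p_i)$ with $0\leq i<\ell$. Then $x$ is fixed, $0<|x|<m$, and $y$ runs over a residue class modulo $mr$. The values with $x^2<xy<m^2$ give distinct walls. There are at least $\frac{m^2-x^2}{mr|x|}-1\geq W_i-2$ of them.

For the upper bound, let $g$ be a crossing that is not $K$-thick. It sends the shortest vector at time $\tau_2$ to the shortest vector at time $\tau_1$. Since $|D_\tau(\xi,\zeta)|^2\geq2|\xi\zeta|$, we get $gu_j=\pm u_i$ with $W_i,W_j>2K$. Replacing $g$ by $\pm g^{\pm1}$, we may assume that $gu_j=u_i$ and $i\leq j$. Vertical lines do not cross, which leaves four cases.
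\begin{itemize}
\item $0\leq i<j<\ell$. Two semicircles cross when their endpoints interlace. So at most $2\min(W_i,W_j)+2$ translates cross. As $a_{i+1},a_{j+1}>K$, this is at most $4\min(a_{i+1},a_{j+1})$.
\item $0\leq i=j<\ell$. The matrices $g-1$ are all proportional, so they give at most one wall.
\item $0\leq i<j=\ell$. At most $W_i+1\leq a_{i+1}+3$ translates cross.
\item $i=-1$ and $0\leq j<\ell$. Here $u_j=g^{-1}u_{-1}=(-y,r)/\sqrt m$, so $r$ and $y$ are fixed and $|y|<m$. By \eqref{eq:cong}, at most one $x$ satisfies $y/x>1$.
\end{itemize}
Summing over $i$ and $j$ proves the bound.
\end{proof}

\section{A lower bound for every Mukai vector}
\begin{proof}[Proof of Theorem \ref{thm:count}(c)]
We may assume that $m$ is large. By Proposition \ref{prop:bounds}, we may also assume that all $a_i\leq L^2$. We construct two families of $\gg L^2$ crossings, and show that in one of them each wall occurs at most three times.

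\smallskip\emph{Step 1: choice of convergents.} Let $\beta\in\{0.51,0.56\}$. The indices with $m^\beta\leq q_i\leq m^{\beta+0.03}$ satisfy $\sum\ln W_i\geq0.03L-O(\ln L)$. By Vahlen's theorem, those with $W_i\geq2$ contribute at least half of this sum, up to $O(1)$. Among them, choose a set $J$ in one residue class modulo $10$ with $\sum_{i\in J}\ln W_i\geq L/1000$.

Put $N(z)=\#\{i\in J\mid W_i\geq z\}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
2\sum_{i<j\in J}\min(W_i,W_j)\geq\int_1^\infty(N(z)-1)_+^2\,dz\geq\Bigl(\int_1^\infty(N(z)-1)_+\frac{dz}z\Bigr)^2\gg L^2,
\end{equation}
because the last integral equals $\sum_J\ln W_i-\max_J\ln W_i$.

\smallskip\emph{Step 2: construction of crossings.} For $i<j$ in $J$, let $W\leq W'$ be the two diameters. Place the smaller semicircle over $[0,W]$. The translates of the other lie over $[\omega,\omega+W']$, with $\omega$ in a coset of $\Z$. At least $W/4$ of them have $W/4\leq\omega\leq3W/4$. For these, the angle $\phi$ between the radii at the intersection point satisfies
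\[\sin^2\tfrac\phi2=\frac{\omega(\omega+W'-W)}{WW'}\geq\frac1{16},\qquad\cos^2\tfrac\phi2=\frac{(W-\omega)(\omega+W')}{WW'}\geq\frac14.\]
The centres are at distance at most $3W'/4$. So the intersection point has height at least $WW'\sin\phi/(3W')\geq1/6$.

By Section \ref{sec:exc}, we obtain crossings with $\sin^2\theta,\cos^2\theta\geq\frac1{16}$, for which $u_i$ and $u_j$ have squared length at most $6$ at the two respective times. A lattice of covolume one has only $O(1)$ primitive vectors this short. So each crossing arises $O(1)$ times, and \eqref{eq:CS} gives a family $\mathcal F_\beta$ of $\gg L^2$ crossings.

Since $j-i\geq10$, the determinant $|\det(u_i,u_j)|$ is at least the Fibonacci number $55$. It is also at most $6e^{(\tau_2-\tau_1)/2}$. Hence $t\geq\frac{55}{24}>2$ by \eqref{eq:polar}.

The inequality $|D_\tau u_i|^2\leq6$ gives $\xi_i^2/6\leq e^\tau\leq6W_i^2\xi_i^2$, so $\tau=2\ln q_i-L+O(\ln L)$. Up to $O(\ln L)$, both times therefore lie in $[0.02L,0.08L]$ for the first family, and in $[0.12L,0.18L]$ for the second. It follows that all these crossings have $\lambda>1$ and operator norm at most $m^{1/5}$, and that the two families have no wall in common.

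\smallskip\emph{Step 3: multiplicities.} If $\lambda(g)=\lambda(g')=\lambda$, then $gg'-g'g$ is a multiple of $\mat{0&\lambda\\1&0}$. Suppose that two different walls $\lambda\neq\lambda'$ each carry two non-commuting members of our families. The product of the two commutators is a non-zero multiple of $\diag(\lambda,\lambda')$. It maps $\Lambda$ into itself, and has norm at most $4m^{4/5}$. For large $m$, this contradicts Lemma \ref{lem:alg}(1).

Thus in one of the two families, any two crossings on the same wall commute. As $\frac14\leq|\sin\theta|\leq1$, Lemma \ref{lem:alg}(2) allows at most three on each wall. Lemma \ref{lem:walls} now gives $\sH\gg L^2$.
\end{proof}

\section{Asymptotics of the counting function}
We prepare three lemmas. They count the thick crossings, show that most crossings give different walls, and bound the term $\sR_K$.

\subsection{Counting crossings}
Let $\Delta=\{(s_1,s_2)\mid-1<s_1<s_2<1,\ s_1+s_2>0\}$. This triangle has area one.

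\begin{Lem}\label{lem:equi}
We have $\sN_K\ll_KL^2$ for all $n$. Moreover, there are sets $\mathcal G_m\subset(\Z/m)^\times$ with $|\mathcal G_m|\sim\varphi(m)$ such that, uniformly for $n\in\mathcal G_m$, the following hold.
\begin{enumerate}[(1)]
\item For fixed $K$, we have $\sN_K\leq(\frac6{\pi^2}+o(1))L^2$.
\item Fix a finite union $\Omega\subset\Delta$ of open polygons, and a finite union $I\subset\{0<|\theta|<\frac\pi2\}$ of intervals. The number of crossings with $(\tau_1,\tau_2)\in L\Omega$ and $\theta\in I$ is at least
\[\Bigl(\frac3{\pi^2}|\Omega|\int_I|\sin2\theta|\,d\theta-o(1)\Bigr)L^2.\]
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\mu$ be the invariant probability measure on the space $\mathcal X$ of lattices of covolume one. By \cite[Corollary 1.6]{DS}, there are sets $\mathcal G_m$ with $|\mathcal G_m|\sim\varphi(m)$ such that
\[\frac1{2L}\int_{-L}^L\delta_{\Lambda_\tau}\,d\tau\to\mu\]
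for every choice of $n\in\mathcal G_m$. Fix such a choice.

Let $J\subset[-1,1]$ be an interval. Any limit of $L^{-1}\int_{LJ}\delta_{\Lambda_\tau}d\tau$ is invariant under the flow, is dominated by $2\mu$, and has mass $|J|$ by tightness. By ergodicity it equals $|J|\mu$. So the image $\nu_m$ of Lebesgue measure on $[-1,1]$ under $s\mapsto(s,\Lambda_{sL})$ tends to $ds\otimes\mu$. Consequently $\nu_m\otimes\nu_m$ tends to $(ds\otimes\mu)^{\otimes2}$.

Following \cite{La}, we use the kernel
\[\mathcal K(\Lambda',\Lambda'')=\#\{g\in B\mid g\Lambda''=\Lambda'\},\qquad B=\{D_{z_1}^{-1}\rho_\theta D_{z_2}\mid z_1,z_2\in[0,1],\ \theta\in I\}.\]
The set $B$ is relatively compact and has null boundary. So $\mathcal K$ is locally bounded, and is continuous outside a closed null set. In these coordinates, Liouville measure on $\mathrm{PSL}_2(\R)$ is $2|\sin2\theta|\,dz_1\,d\theta\,dz_2$, and $\mathcal X$ has volume $2\pi\cdot\frac\pi3$. Unfolding gives
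\[\iint\mathcal K\,d\mu\,d\mu=\frac3{\pi^2}\int_I|\sin2\theta|\,d\theta.\]
For the full range of $\theta$, this equals $6/\pi^2$.

The function $(\sigma_1,\sigma_2)\mapsto\mathcal K(\Lambda_{\sigma_1},\Lambda_{\sigma_2})$ is a sum of indicator functions of unit squares. There is one square $[\tau_1-1,\tau_1]\times[\tau_2-1,\tau_2]$ for each triple with $\theta\in I$ and $\rho_\theta\Lambda_{\tau_2}=\Lambda_{\tau_1}$. Integrate $\mathcal K$ against $\nu_m\otimes\nu_m$, with a cut-off function compactly supported where $(s_1,s_2)\in\Omega$. Letting the cut-off increase to $1$ proves (2).

For a $K$-thick crossing, the vectors $u_{-1}$ and $u_\ell$ show that $|\tau_1|,|\tau_2|\leq L+\ln K$. If also $\lambda>1$, its square lies within distance $O_K(1)$ of $L\Delta$. On this square, both lattices stay in a compact set depending only on $K$. Local boundedness of $\mathcal K$ gives $\sN_K\ll_KL^2$ for all $n$, and shows that the parts of the squares outside $L\Delta$ contribute $O_K(L)$. Taking a cut-off equal to $1$ on the compact set proves (1).
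\end{proof}

\subsection{Distinct walls}
Fix a small $\eta>0$. Call a crossing \emph{good} if
\[\eta\leq\sin^2\theta\leq1-\eta\qquad\text{and}\qquad r\in[m^\eta,m^{1/2-\eta}]\cup[m^{1/2+\eta},m^{1-\eta}].\]
For large $m$, a good crossing has $3\leq t\leq2m/r$. Indeed, $r^*\leq tm\leq2r^*$ and $rr^*=m^2\cos^2\theta$.

\begin{Lem}\label{lem:distinct}
For all but $O_\eta(m^{1-\eta/25})$ values of $n$, distinct good crossings have distinct values of $\lambda$.
\end{Lem}
\begin{proof}
Constants may depend on $\eta$ and on a sufficiently small $\epsilon>0$. For a crossing, put $d=\gcd(r,m)$ and $k=\gcd(x,y)$. By \eqref{eq:cong},
\[d=\gcd(x,m)=\gcd(y,m)=\gcd(k,m).\]
The pair $(r,t)$ determines $xy$, so it leaves $O(m^\epsilon)$ choices for $(x,y)$. Each choice determines $n$ modulo $m/d$. Hence
\begin{equation}\label{eq:rt}
\text{a given pair $(r,t)$ occurs for }O(dm^\epsilon)\text{ values of }n.
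\end{equation}

\emph{Step 1: large $d$.} We first sharpen \eqref{eq:rt}. The top row of $\gamma$ is $(p,y)$, where $pm+yn=r$ and $p^2-tp+1\equiv0\pmod y$. Fix $r,t,y$ and one solution $(n_0,p_0)$. The others have the form $n=n_0+jm/d$, $p=p_0-jy/d$, where
\[j\bigl(jy/d-(2p_0-t)\bigr)\equiv0\pmod d.\]
Put $c_0=\gcd(d,y/d,2p_0-t)$. Consider the solutions $j$ modulo $d$ with $\gcd(j,d)=f$. There are at most $d/f$ of them. They also satisfy the linear congruence $jy/d\equiv2p_0-t\pmod{d/f}$, so there are at most $fc_0$. In total, there are at most $\sd(d)\sqrt{c_0d}$ solutions.

Since $(2p_0-t)^2\equiv t^2-4\pmod y$, the number $c_0$ divides $t^2-4$. Therefore $\sqrt{c_0}\leq\gcd(d,t-2)+\gcd(d,t+2)$. The sum of this bound over $3\leq t\leq2m/r$ is $O(\sd(d)m/r)$. Summing over the multiples $r$ of $d$, we see that $O(m^{1+\epsilon}d^{-1/2})$ values of $n$ have a good crossing with the given $d$.

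After discarding $O(m^{1-\eta/20+\epsilon})$ values of $n$, we may thus assume that every good crossing has $d\leq m^{\eta/10}$.

\smallskip\emph{Step 2: commuting pairs.} Suppose that two distinct good crossings commute. By Lemma \ref{lem:alg}(2), they are powers, up to sign, of an element $h$ with $|\tr h|\leq1+\eta^{-1/2}$. This leaves $O(L)$ possible values of $t$. As $r\leq m^{1-\eta}$, \eqref{eq:rt} shows that it happens for $O(m^{1-9\eta/10+\epsilon})$ values of $n$.

\smallskip\emph{Step 3: non-commuting pairs.} Let $g,g'$ be good crossings with the same $\lambda$ that do not commute, and assume $r\leq r'$. Write $(x,y)=\pm k(x_0,y_0)$ and $(x',y')=\pm k'(x_0,y_0)$. Then $k'\leq\eta^{-1/2}k$ by \eqref{eq:polar}. For a suitable sign, $k'g\pm kg'$ is diagonal. It is not scalar, as $g$ and $g'$ do not commute. By Lemma \ref{lem:alg}(1),
\[m^2\leq k'r^*+kr'^*\leq m^2\Bigl(\frac{k'}r+\frac k{r'}\Bigr).\]
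Hence $k\gg r\geq m^\eta$. We count the values of $n$ having a good crossing with this property, in two ranges of $k$.

Suppose that $k\geq m^{1/2+\eta/2}$. Then $x_0y_0\leq m^{1-\eta}$. By \eqref{eq:cong}, we have $x_0\equiv n^2y_0\pmod{m/d}$, and $y_0$ is a unit modulo $m/d$. So each triple $(x_0,y_0,d)$ allows $O(dm^\epsilon)$ values of $n$. The total is $O(m^{1-9\eta/10+\epsilon})$.

Suppose that $k<m^{1/2+\eta/2}$. As $r\ll k$ and $g$ is good, we get $r\leq m^{1/2-\eta}$ for large $m$. Write $(m,r,k)=d\,(m_1,r_1,k_1)$. Then $k_1^2$ divides $m_1^2+r_1^2-tr_1m_1$, and this number is coprime to $r_1m_1$. So $r$ and $k$ determine $t$ modulo $k_1^2$. By \eqref{eq:rt}, the number of values of $n$ is
\[\ll m^{\eta/10+\epsilon}\sum_{r\leq m^{1/2-\eta}}\ \sum_{m^\eta\ll k<m^{1/2+\eta/2}}\Bigl(\frac{m^{1+\eta/5}}{rk^2}+1\Bigr)\ll m^{1-2\eta/5+\epsilon}.\qedhere\]
\end{proof}

\subsection{Large partial quotients}
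Let $N_z$ be the number of partial quotients of $\frac nm$ that are at least $z$. For every fixed $C$ and $1\leq z\leq L^C$, the mean and variance estimates of \cite[Theorem 5]{ABH} give
\begin{equation}\label{eq:ABH}
\E N_z\ll\frac Lz,\qquad\E N_z^2\ll\frac{L^2}{z^2}+\frac{L\ln L}z.
\end{equation}
We need a further estimate for larger $z$.

\begin{Lem}\label{lem:tail}
For $2\leq K\leq L^3$, we have $\E\,\sR_K\ll L^2/K+L(\ln L)^2$.
\end{Lem}
\begin{proof}
We have $\sR_K=K\binom{N_{K+1}}2+\sum_{z>K}\binom{N_z}2$. We will find an absolute constant $C_0$ such that, for all $z\geq1$,
\begin{equation}\label{eq:pairs}
\sum_nN_z(N_z-1)\ll mL^{C_0}z^{-3/2}.
\end{equation}
Since $m/\varphi(m)\ll L$, the lemma follows by using \eqref{eq:ABH} for $z\leq L^{2C_0+4}$ and \eqref{eq:pairs} for larger $z$.

Let $T(m,z)$ be the number of integer quadruples $(r,x,r',x')$ with $r,r'>0$,
\[0<r|x|\leq m/z,\qquad0<r'|x'|\leq m/z,\qquad0\neq r'x-rx'\equiv0\pmod m.\]
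Two partial quotients that are at least $z$ give two convergents, and hence such a quadruple with $x\equiv rn$ and $x'\equiv r'n\pmod m$. If $d=\gcd(r,r',m)$, the quadruple determines $n$ modulo $m/d$. After division by $d$, it is counted by $T(m/d,zd)$. So the left side of \eqref{eq:pairs} is at most $\sum_{d\mid m}d\,T(m/d,zd)$. It now suffices to prove, for all $m,z\geq1$, that
\[T(m,z)\ll m(\ln2m)^{C_0}z^{-3/2}.\]

By symmetry, assume $|rx'|\leq|r'x|$. Put $j=rx'$ and $r'x=mh+j$. Then $m|h|\leq2|r'x|\leq2m^2/(z^2|j|)$, so $|jh|\leq Y:=2m/z^2$. Therefore
\[T(m,z)\ll\sum_{\substack{0<|jh|\leq Y\\0<|mh+j|\leq m^2}}\sd(|j|)\,\sd(|mh+j|).\]
If $z\geq m^{1/4}$, the divisor bound gives $T(m,z)\ll Ym^{1/8}\ll mz^{-3/2}$.

Let $z<m^{1/4}$. We bound the product by $\sd(|j|)^2+\sd(|mh+j|)^2$. The first term contributes $O(Y(\ln2m)^4)$. For the second, we use the inequality of van der Corput and Landreau \cite{Lan}: for an absolute constant $C_1$,
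\[\sd(a)^2\ll\sum_{f\mid a,\ f\leq a^{1/8}}\sd(f)^{C_1}.\]
Here $f\leq m^{1/4}\leq\sqrt Y$. For each such $f$, there are $O(Y\ln(2m)/f)$ pairs $(j,h)$ with $f\mid mh+j$. Indeed, if $|h|\leq\sqrt Y$, then $j$ lies in one class modulo $f$. If $|j|\leq\sqrt Y$, then $f_1=\gcd(f,m)$ divides $j$, and $h$ lies in one class modulo $f/f_1$. In both cases the range of the long variable is at least $f$.

Finally, $\sum_{f\leq m}\sd(f)^{C_1}/f$ is bounded by a fixed power of $\ln2m$. This proves the claim.
\end{proof}

\subsection{Average and typical values}
\begin{proof}[Proof of Theorem \ref{thm:mean}]
Put $\kappa=6/\pi^2$. By Proposition \ref{prop:bounds},
\[\sH-\sS-\kappa L^2\leq(\sN_K-\kappa L^2)_++4\sR_K+O(L).\]
By Lemmas \ref{lem:equi} and \ref{lem:tail}, the average of the right side is $O(L^2/K)+o(L^2)$ for every fixed $K$. Hence $\E(\sH-\sS-\kappa L^2)_+=o(L^2)$.

For the other direction, fix $\epsilon>0$. Apply Lemma \ref{lem:equi}(2) with
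\[\Omega=\{(s_1,s_2)\in\Delta\mid\mathrm{dist}(s_2-s_1,\Z)>3\eta\},\qquad I=\{\theta\mid\eta\leq\sin^2\theta\leq1-\eta\}.\]
By \eqref{eq:polar}, the crossings counted there have $\lambda>1$, and they are good when $m$ is large. Choose $\eta$ small enough. Lemmas \ref{lem:walls} and \ref{lem:distinct} then give $\sH\geq(\kappa-\epsilon)L^2$ outside a set $\mathcal E$ of $o(\varphi(m))$ values of $n$.

Let $Z=\lfloor L^3\rfloor$. By \eqref{eq:ABH}, we may enlarge $\mathcal E$ to contain every $n$ with $\max_ia_i>Z$. Let $\sS'$ be the sum of the partial quotients that are at most $Z$. Then
\[\E\,\sS'\leq\sum_{z\leq Z}\E N_z\ll L\ln L.\]
Outside $\mathcal E$ we have $\sS=\sS'$. For every $n$, Proposition \ref{prop:bounds} gives
\[\sS-\sS'\leq\max_ia_i+\sR_Z\leq\sH+1+\sR_Z.\]
It follows that
\[\sS+\kappa L^2-\sH\leq\sS'+\epsilon L^2+\mathbf 1_{\mathcal E}\cdot(\kappa L^2+1+\sR_Z).\]
By Lemma \ref{lem:tail}, the average of the right side is $(\epsilon+o(1))L^2$. As $\epsilon$ is arbitrary, the theorem follows.
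\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(a) and (b)]
Panov \cite{Pa} and Liehl \cite{Li} proved that $\E\,\sS\sim\frac6{\pi^2}L^2$; see also \cite[Section 1]{ABH}. Together with Theorem \ref{thm:mean}, this gives (a).

The proof above shows that $\sS=\sS'=o(L^2)$ for all but $o(\varphi(m))$ values of $n$. So (b) follows from Theorem \ref{thm:mean} and Markov's inequality. Finally, (b) and (c) together give the order of the minimum.
\end{proof}

\begin{Rem}
We have not determined the best constant in Theorem \ref{thm:count}(c), and the use of \cite{DS} gives no rate of convergence in (a) or (b). Our argument does not pass through the divisor sum of \cite[Question 1.8]{LL}, and we do not obtain its asymptotics.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{ABH} C. Aistleitner, B. Borda and M. Hauke, \emph{On the distribution of partial quotients of reduced fractions with fixed denominator}, arXiv:2210.14095 (numbering of the arXiv version).
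\bibitem{Bo} M. Booth, \emph{Singularity categories via the derived quotient}, Adv. Math. 381 (2021).
\bibitem{DS} O. David and U. Shapira, \emph{Equidistribution of divergent orbits and continued fraction expansion of rationals}, J. London Math. Soc. 98 (2018), arXiv:1707.00427.
\bibitem{Fan} Y.-W. Fan, \emph{On entropy of $\P$-twists}, arXiv:1801.10485.
\bibitem{HK} A. Hochenegger and A. Krug, \emph{Formality of $\P$-objects}, Compos. Math. 155 (2019), arXiv:1709.06434.
\bibitem{HuFM} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.
\bibitem{HuK3} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem{HT} D. Huybrechts and R. Thomas, \emph{$\P$-objects and autoequivalences of derived categories}, Math. Res. Lett. 13 (2006).
\bibitem{KY} M. Kalck and D. Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016).
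\bibitem{KN} B. Keller and P. Nicol\'as, \emph{Weight structures and simple dg modules for positive dg algebras}, Int. Math. Res. Not. (2013), arXiv:1009.5904.
\bibitem{KYZ} B. Keller, D. Yang and G. Zhou, \emph{The Hall algebra of a spherical object}, J. London Math. Soc. 80 (2009), arXiv:0810.5546.
\bibitem{La} S. Lalley, \emph{Self-intersections of random geodesics on negatively curved surfaces}, arXiv:0907.0259.
\bibitem{Lan} B. Landreau, \emph{A new proof of a theorem of van der Corput}, Bull. London Math. Soc. 21 (1989).
\bibitem{LL} C. Li and S. Liu, \emph{A note on spherical bundles on K3 surfaces}, with an appendix by G. Ouchi, arXiv:2310.10842.
\bibitem{Li} B. Liehl, \emph{\"Uber die Teilnenner endlicher Kettenbr\"uche}, Arch. Math. 40 (1983).
\bibitem{Ou} G. Ouchi, \emph{On entropy of spherical twists}, with an appendix by A. Bayer, Proc. Amer. Math. Soc. 148 (2020), arXiv:1705.01001.
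\bibitem{Pa} A. A. Panov, \emph{Averages over elements of a certain class of finite continued fractions}, Russian Math. Surveys 35 (1980).
\bibitem{Th} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).
\bibitem{To} T. Torkaman, \emph{Intersection points of closed geodesics on hyperbolic surfaces of finite area}, arXiv:2407.12233.
\end{thebibliography}
\end{document}
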